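\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}

\begin{document}

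\title[Smoothing by Bounding Pole Orders]{Smoothing Toric Fano Surfaces by Bounding Pole Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prince showed that the Gross--Siebert degenerations attached to a Fano polygon fit into a flat family, which specialises to the Mumford degeneration and induces $\Q$-Gorenstein partial smoothings of the toric singularities. We give a short, self-contained proof. The family is defined in one step, as $\Proj$ of a ring of power series whose pole orders stay bounded under wall-crossing. Flatness follows from a triangular change of coefficients and one convexity inequality. We use no broken lines, no enumerative geometry and no general flatness theorem for the Gross--Siebert construction. The resulting family is projective, rather than only formal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

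A Fano polygon $P$ defines a toric del~Pezzo surface $X_P$ with cyclic quotient singularities. The $\Q$-Gorenstein deformations of these surfaces are central to the approach to classification through mirror symmetry proposed in~\cite{Overarching}. Locally they are well understood~\cite{KSB,SingCon}: each singularity has a part which can be smoothed and a residual part which is rigid.

Prince~\cite{Prince} constructed such deformations from affine geometry. He trades the corners of the polar polygon $Q$ for focus-focus singularities, and applies the reconstruction algorithm of Gross--Siebert~\cite{GS,TropGeom} to the resulting affine manifold. His main theorem says that the output varies in a flat family as the singularities slide back into the corners. The proof extends the algorithm beyond the locally rigid case, using the Gromov--Witten interpretation of scattering from~\cite{GPS}. It then carries the codimension-two flatness argument of~\cite{TropGeom} over to a larger base ring, and treats the corners by generators and relations. The purpose of this article is to prove the same theorem without these steps.

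\begin{remark}
The shortest route to flatness that we know in the later literature is through theta functions. Gross--Hacking--Keel~\cite{GHK} and Gross--Hacking--Siebert~\cite{GHS} recover a family from the ring of functions compatible with wall-crossing, and we adopt that idea. They produce enough functions by counting broken lines. In the present setting this requires the theorem of Carl--Pumperla--Siebert~\cite{CPS} that these counts are compatible with wall-crossing, together with a consistency check along the boundary. Broken lines also underlie the work relating theta bases to convex polygons and to pole orders~\cite{ManTrop,GHKK,CMN,LZ,CMMM}.

Two further ingredients of our argument have their origin there. The map $\pi$ of Section~\ref{sec:family} is modelled on the known rule for expanding a function in theta functions, in which the coefficient of $z^q$ is read at a point near $q$; see \cite[\S6]{GHKK}, \cite{ManAtomic}, and the account in \cite[\S2.3]{BCL}. The inequality in Lemma~\ref{lem:key} is the counterpart of the monotonicity of a convex function along a broken line \cite[\S8]{GHKK}. Our observation is that these two ingredients suffice to \emph{construct} the functions, so that broken lines and the theorem of~\cite{CPS} can be dispensed with.
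\end{remark}

\subsection*{Overview}

Let $\mathscr{P}$ be the subdivision of $Q$ by its spanning fan, and let $X_0(Q,\mathscr{P})$ be the corresponding union of toric surfaces, with trivial gluing data. As in~\cite{Prince} we fix a convex piecewise linear function $\varphi$ and a family of log structures with parameter $\alpha$. These are recalled in Section~\ref{sec:polygons}, and any choice is allowed. We prove the following form of \cite[Theorem~1.2]{Prince}, the main theorem of that paper.

\begin{thm}\label{thm:main}
Let $Q$ be the polygon polar to a Fano polygon $P$. There is a flat projective family $\cX_Q\to\Spec\C[\alpha]\ps{t}$ with the following properties.
\begin{enumerate}
\item For each $\alpha_0\neq0$, the $t$-adic completion of its restriction to $\alpha=\alpha_0$ is the formal family produced by the Gross--Siebert algorithm. In particular that family is flat.
\item Its restriction to $\alpha=0$ is the Mumford degeneration of $(Q,\mathscr{P})$ over $\Spec\C\ps{t}$.
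\item Its restriction to $t=0$ is $X_0(Q,\mathscr{P})\times\Spec\C[\alpha]$.
\item In the $t$-adic completion of $\cX_Q$, each boundary zero-stratum of $X_0(Q,\mathscr{P})$ has a neighbourhood isomorphic to the $t$-adic completion of
\[
\{XY=t^{\kappa}G(\alpha,Z)\}/\mu_h ,
\]
where $\kappa>0$ and $\{XY=G(\alpha,Z)\}/\mu_h\to\Spec\C[\alpha]$ is a one-parameter $\Q$-Gorenstein smoothing of the corresponding singularity of $X_P$.
\end{enumerate}
\end{thm}

The roles of $P$ and $Q$ are those of \cite[\S2.4]{Prince}. As in that paper, smoothings may be partial, since residual singularities persist.

The idea is as follows. All scattering takes place at the origin of $Q$, so a power series at the origin has an expansion in every direction. Each direction points at an edge of $Q$. We let $R_d$ consist of the series whose expansion in every direction has a pole of order at most $d$ along that edge, and we set $\cX_Q=\Proj\bigoplus_d R_d$. This definition treats $\alpha=0$ like any other value.

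Sections~\ref{sec:polygons} and~\ref{sec:scattering} set up the data. Section~\ref{sec:family} contains the main argument, which gives flatness, (2) and (3). Sections~\ref{sec:gluing} and~\ref{sec:corners} give (1) and (4) by comparing leading terms in $t$, and Section~\ref{sec:smoothing} collects the results. From the papers above we take only definitions. Beyond these we use elementary toric geometry and commutative algebra.

\section{Polygons and Log Structures}
\label{sec:polygons}

\subsection{The polygon}

Let $M\cong\Z^2$ and $N$ be dual lattices. A \emph{Fano polygon} $P\subset N_\R$ is a convex lattice polygon with primitive vertices and with the origin in its interior. Its polar is
\[
Q=\{m\in M_\R:\langle n,m\rangle\geq-1\text{ for all }n\in P\}.
\]
The maximal cells of $\mathscr{P}$ are triangles $\sigma$, each with two \emph{interior edges} and one \emph{outer edge}. Let $\delta_\sigma\in N$ be the linear function equal to $1$ on the outer edge of $\sigma$. The points $-\delta_\sigma$ are the vertices of $P$, in the cyclic order of the triangles. The function $\delta=\max_\sigma\delta_\sigma$ equals $\delta_\sigma$ on the cone $\R_{\geq0}\sigma$, and $dQ=\{\delta\leq d\}$ for $d\geq0$.

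Fix a convex function $\varphi=\max_\sigma\varphi_\sigma$, with $\varphi_\sigma\in N$, which equals $\varphi_\sigma$ exactly on $\R_{\geq0}\sigma$. One example is $\varphi=\delta$. Put
\[
\Gamma=\{(m,r)\in M\oplus\Z:r\geq\varphi(m)\},\qquad \ord_\sigma(m,r)=r-\varphi_\sigma(m).
\]
For $p=(m,r)$ we write $\bar p=m$, and we evaluate elements of $N$ on $p$ through $\bar p$. We also write $\tilde m=(m,\varphi(m))$ and $t=z^{(0,1)}$. On $\Gamma$ the function $\ord_\sigma$ is non-negative, and it vanishes exactly at the points $\tilde m$ with $m\in\R_{\geq0}\sigma$.

Order $\Gamma$ by setting $p\leq q$ if $q-p\in\Gamma$. Since $\Gamma$ spans a strictly convex cone, each element has finitely many predecessors.

\begin{lem}\label{lem:finite}
For any $\sigma$, $k$ and $d$, only finitely many $p\in\Gamma$ satisfy $\ord_\sigma(p)\leq k$ and $\delta_\sigma(p)\leq d$.
\end{lem}
\begin{proof}
These are the lattice points of a polyhedron. Its recession cone consists of the $\tilde m$ with $m\in\R_{\geq0}\sigma$ and $\delta_\sigma(m)\leq0$, and so is zero.
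\end{proof}

\begin{notation}\label{not:vertex}
Let $v$ be a vertex of $Q$, and let $\sigma,\sigma'$ be the triangles containing it. Write $v=m_v/h_v$ with $m_v\in M$ primitive and $h_v>0$, so that $h_v=\delta_\sigma(m_v)=\delta_{\sigma'}(m_v)$. Put $w_v=z^{\tilde m_v}$. Let $n\in N$ be primitive, zero on $v$ and non-negative on $\sigma$. Then
\begin{equation}\label{eq:kinks}
\delta_\sigma-\delta_{\sigma'}=\ell_v\,n,\qquad \ord_{\sigma'}-\ord_\sigma=\kappa_v\,n
\end{equation}
for positive integers $\ell_v$ and $\kappa_v$. The edge of $P$ dual to $v$ has lattice length $\ell_v$ and height $h_v$. Its \emph{singularity content}~\cite{SingCon} is $\nu_v=\lfloor\ell_v/h_v\rfloor$.
\end{notation}

\subsection{The Mumford degeneration}
\label{sec:mumford}

Let $A$ be a Noetherian $\C$-algebra; we shall need $A=\C[\alpha]$ and $A=\C$. Let $A\ps{\Gamma}$ be the ring of all formal sums $g=\sum_{p\in\Gamma}g[p]z^p$ with $g[p]\in A$. An \emph{exponent} of $g$ is a $p$ with $g[p]\neq0$. Deleting the terms with $\ord_\sigma>0$ is a ring homomorphism, which we write $g\mapsto g|_\sigma$.

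Let $S_d\subset A\ps{\Gamma}$ consist of the series all of whose exponents lie over $dQ$. Thus
\[
S_d=\bigoplus_{m\in dQ\cap M}A\ps{t}\,z^{\tilde m}.
\]
The \emph{Mumford degeneration} over $A\ps{t}$ is $\Proj S$, where $S=\bigoplus_{d\geq0}S_d$. An element $g\in S_d$ lies in $tS_d$ if and only if $g|_\sigma=0$ for all $\sigma$, and
\[
\Proj S/tS=X_0(Q,\mathscr{P})\times\Spec A .
\]

We recall the standard charts of this central fibre. For each cell $\omega\in\mathscr{P}$ choose $m_\omega\in M$ and an integer $d_\omega>0$ with $m_\omega/d_\omega$ in the relative interior of $\omega$. For a vertex $v$ of $Q$ we take $d_v=h_v$. Let $V_\omega$ be the degree zero part of the localisation of $S/tS$ at $z^{\tilde m_\omega}\in S_{d_\omega}$. It is the Stanley--Reisner ring of the fan of tangent cones
\[
K_{\omega,\sigma}=\R_{\geq0}(\sigma-m_\omega/d_\omega),\qquad\sigma\supseteq\omega .
\]
In other words, an element of $V_\omega$ is a tuple of elements of the rings $A[K_{\omega,\sigma}\cap M]$ which agree on the common faces of adjacent cones. The fraction $g/z^{j\tilde m_\omega}$ has components $z^{-j\tilde m_\omega}g|_\sigma$, where the lattice $\{\ord_\sigma=0\}$ is identified with $M$ by projection.

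\subsection{Singularities and slab functions}
\label{sec:slabs}

The affine manifold $B$ of~\cite{Prince} is obtained from $Q$ by placing $\nu_v$ focus-focus singularities, counted with multiplicity, on each interior edge $[0,v]$, with invariant direction along that edge. We use the chart at the origin to identify the exponents in every triangle with $M\oplus\Z$. In Notation~\ref{not:vertex}, parallel transport from $\sigma$ to $\sigma'$ through $v$ is then the shear
\[
T(p)=p+\nu_v\,n(p)\,\tilde m_v .
\]
It preserves $\ord_\sigma$ and $\ord_{\sigma'}$.

A normalised log structure is given by \emph{slab functions} $f_v\in1+w_v\C[w_v]$ of degree $\nu_v$. In the chart at $v$ the slab function reads $w_v^{-\nu_v}f_v$. By a \emph{family of log structures} we mean, as in \cite[\S9]{Prince}, polynomials $f_v\in1+\alpha w_v\C[\alpha][w_v]$ which have degree $\nu_v$ for every $\alpha\neq0$. For example we may take
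\begin{equation}\label{eq:standard}
f_v=\prod_{j=1}^{\nu_v}(1+j\alpha w_v).
\end{equation}

\begin{convention}
In Sections~\ref{sec:scattering}--\ref{sec:corners} we assume only that $f_v\in1+w_vA[w_v]$ has degree at most $\nu_v$.
\end{convention}

\section{Scattering at the Origin}
\label{sec:scattering}

A \emph{ray} is a rational half-line $\d\subset M_\R$ starting at the origin. Put $f_\d=f_v$ if $\d$ passes through a vertex $v$ of $Q$, and $f_\d=1$ otherwise. We attach to each ray a function
\[
F_\d=f_\d\,u_\d\in A\ps{\Gamma}
\]
in which $u_\d$ is \emph{outgoing}: it has constant term $1$, and its other exponents $p$ satisfy $-\bar p\in\d\setminus\{0\}$.

Each ray has two \emph{sides}, which one may picture as directions infinitely close to it. Crossing $\d$ from the side $x$ to the side $y$ defines the automorphism
\[
z^p\longmapsto z^pF_\d^{\,n(p)}
\]
of $A\ps{\Gamma}$, where $n\in N$ is primitive, zero on $\d$ and positive on the side $x$. A non-zero exponent occurs in at most two of the $F_\d$. Hence, for given $q$, only finitely many crossings affect the coefficients at exponents $p\leq q$. We may therefore compose the crossings along any arc about the origin which runs from one side to another.

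The next lemma is due to Kontsevich--Soibelman~\cite{KoSo}; see also \cite[Theorem~1.4]{GPS}. It is the scattering step of the Gross--Siebert algorithm, and we include the usual proof.

\begin{lem}\label{lem:KS}
There is a unique choice of outgoing functions $u_\d$ for which the composition around a full loop is the identity. It commutes with any change of the ring $A$.
\end{lem}
\begin{proof}
Orient $M$, and let $D_p$ be the derivation $z^q\mapsto(\bar p\wedge\bar q)z^{p+q}$. Then $[D_p,D_q]=(\bar p\wedge\bar q)D_{p+q}$. Crossing $\d$ is the exponential of $\sum_p\lambda_p(\log F_\d)[p]\,D_p$, where $\lambda_p\in\Q^\times$ is defined by $n=\lambda_p\,\bar p\wedge(\,\cdot\,)$.

By the Baker--Campbell--Hausdorff formula the loop is $\exp\sum_{\bar p\neq0}c_pD_p$. Here $c_p$ is a non-zero rational multiple of $u_\d[p]$, for $\d=-\R_{\geq0}\bar p$, plus a universal polynomial in the coefficients of the $f_v$ and in the $u_{\d'}[q]$ with $q<p$. So the equations $c_p=0$ have a unique solution, found by induction on $p$ and given by universal polynomials.
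\end{proof}

We fix these functions from now on. If $\d\subset\R_{\geq0}\sigma$ and $e\neq0$ is an exponent of $u_\d$, then $-\bar e$ is a non-zero point of $\R_{\geq0}\sigma$, so
\begin{equation}\label{eq:outgoing}
\delta_\sigma(e)<0,\qquad\ord_\sigma(e)>0 .
\end{equation}
Each side $x$ points into a unique triangle $\sigma_x$, and we write $\delta_x=\delta_{\sigma_x}$. Let $x,y$ be the sides of $\d$, with $n$ positive on $x$. Put $\ell=\ell_v$ if $\d$ passes through a vertex $v$, and $\ell=0$ otherwise. Then \eqref{eq:kinks}, \eqref{eq:outgoing} and the bound $\nu_vh_v\leq\ell_v$ give
\begin{equation}\label{eq:bound}
\delta_x-\delta_y=\ell\,n,\qquad\delta_y(e)\leq\ell\quad\text{for every exponent $e$ of $F_\d$.}
\end{equation}

\section{Constructing the Family}
\label{sec:family}

Let $\cA$ be the $A\ps{t}$-algebra of collections $g=(g_x)$, with one series $g_x\in A\ps{\Gamma}$ for each side $x$, such that the composition of crossings along any arc from $x$ to $y$ takes $g_x$ to $g_y$. By Lemma~\ref{lem:KS}, projection to any one component is an isomorphism $\cA\cong A\ps{\Gamma}$.

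For the two sides $x,y$ of a ray $\d$, with $n$ positive on $x$, a superscript $(s)$ will denote the part of a series on which $n=s$. The crossing condition then reads
\begin{equation}\label{eq:crossing}
g_y^{(s)}=F_\d^{\,s}\,g_x^{(s)},\qquad g_x^{(-s)}=F_\d^{\,s}\,g_y^{(-s)}\qquad(s\geq0).
\end{equation}

\begin{definition}
For an integer $d\geq0$ let
\[
R_d=\{g\in\cA: g_x[p]=0\text{ whenever }\delta_x(p)>d\}.
\]
The $\delta_x$ are linear, so $R=\bigoplus_{d\geq0}R_d$ is a graded $A\ps{t}$-algebra.
\end{definition}

At a given exponent this definition imposes many conditions, one for each side on which that exponent is forbidden. The main point of the paper is that they amount to a single condition.

\begin{lem}\label{lem:key}
Let $g\in\cA$, $q\in\Gamma$ and $d\geq0$. Suppose that $g_x[p]=0$ whenever $p<q$ and $\delta_x(p)>d$. Then $g_x[q]$ takes the same value on all sides $x$ with $\delta_x(q)>d$.
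\end{lem}
\begin{proof}
The triangles with $\delta_\sigma(q)>d$ correspond to the vertices of $P$ in an open half-plane. They are consecutive, because $P$ is convex. Only finitely many crossings affect the coefficient of $z^q$, so it suffices to compare the two sides $x,y$ of a single ray $\d$, with $\delta_x(q)>d$ and $\delta_y(q)>d$.

After exchanging $x$ and $y$ if necessary we have $s=n(q)\geq0$. By \eqref{eq:crossing}, the difference $g_y[q]-g_x[q]$ is a linear combination of coefficients $g_x[p]$, where $q=p+e$ and $e\neq0$ is an exponent of $F_\d^{\,s}$. For such $p$ we have $p<q$ and $n(p)=s$, and \eqref{eq:bound} gives
\[
\delta_x(p)=\delta_y(p)+s\ell\geq\delta_y(p)+\delta_y(e)=\delta_y(q)>d .
\]
So all these coefficients vanish.
\end{proof}

For each $m\in M$ choose a side $x(m)$ with $m\in\R_{\geq0}\sigma_{x(m)}$, so that $\delta_{x(m)}(m)=\delta(m)$. Define
\[
\pi\colon\cA\longrightarrow A\ps{\Gamma},\qquad\pi(g)[q]=g_{x(\bar q)}[q].
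\]
This map is $A\ps{t}$-linear, since the side used depends only on $\bar q$.

\begin{prop}\label{prop:basis}
The map $\pi$ induces an isomorphism of graded $A\ps{t}$-modules $R\to S$. Modulo $t$ it is an isomorphism of rings. Moreover
\begin{equation}\label{eq:leading}
\pi(g)|_\sigma=g_x|_\sigma\qquad\text{whenever }\sigma_x=\sigma .
\end{equation}
\end{prop}
\begin{proof}
Fix a side $x_0$. The coefficient $\pi(g)[q]$ is $g_{x_0}[q]$ plus a linear combination of the $g_{x_0}[p]$ with $p<q$. Thus $\pi\colon\cA\to A\ps{\Gamma}$ is unitriangular, and hence bijective.

If $g\in R_d$ and $\bar q\notin dQ$, then $\delta_{x(\bar q)}(q)>d$ and so $\pi(g)[q]=0$. Therefore $\pi(R_d)\subseteq S_d$. Conversely, suppose that $\pi(g)\in S_d$ but $g\notin R_d$. Take $q$ minimal such that $g_x[q]\neq0$ for some side $x$ with $\delta_x(q)>d$. Then $\delta_{x(\bar q)}(q)=\delta(\bar q)>d$, and Lemma~\ref{lem:key} gives $g_x[q]=\pi(g)[q]=0$. This is a contradiction, so $\pi(R_d)=S_d$.

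By \eqref{eq:outgoing}, crossing a ray through the interior of $\sigma$ does not change $g_x|_\sigma$. By \eqref{eq:crossing} with $s=0$, crossing a ray which contains $m$ does not change $g_x[\tilde m]$. Hence $g_x[\tilde m]$ is the same for all sides with $m\in\R_{\geq0}\sigma_x$, which proves \eqref{eq:leading}. It follows that $\pi(gg')-\pi(g)\pi(g')$ restricts to zero on every $\sigma$, and so is divisible by $t$.
\end{proof}

In particular each $R_d$ is free of finite rank over $A\ps{t}$. For a cell $\omega$ let $b_\omega\in R_{d_\omega}$ be the element with $\pi(b_\omega)=z^{\tilde m_\omega}$, and let $R_{(\omega)}$ be the degree zero part of $R[b_\omega^{-1}]$. By Proposition~\ref{prop:basis},
\begin{equation}\label{eq:charts}
\text{$t$ is a non-zero-divisor on $R_{(\omega)}$,}\qquad R_{(\omega)}/tR_{(\omega)}=V_\omega .
\end{equation}

\section{Recovering the Formal Degeneration}
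\label{sec:gluing}

Fix $k\geq0$. We first write out the order $k$ Gross--Siebert construction on $B$, following the definitions of \cite[Chapter~6]{TropGeom} and \cite[\S\S5--7]{Prince}. We then identify it with $\Proj R/t^{k+1}R$. We do not assume that it is flat.

\subsection{The Gross--Siebert charts}

The algorithm begins with the slabs $[0,v]$, and adds outgoing rays at the origin until the structure is consistent there. By uniqueness, the product of the functions added along $\d$ is the function $u_\d$ of Lemma~\ref{lem:KS}. These rays are radial. Distinct ones never meet again, and they pass through singular points only in the invariant direction, so there is no further scattering.

At order $k$ a ray in $\R_{\geq0}\sigma$ is retained if $u_\d$ has a non-constant term with $\ord_\sigma\leq k$. There are finitely many such rays, by \eqref{eq:outgoing} and Lemma~\ref{lem:finite}. Together with the interior edges they cut $Q$ into \emph{chambers} $\fu$, each contained in a triangle $\sigma_\fu$.

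For a cell $\omega\subseteq\sigma$, let $\Gamma_{\omega,\sigma}$ be the monoid of exponents lying on or above the graph of $\varphi$ over the tangent wedge of $B$ along $\omega$, transported into $\sigma$. It is the subset of $M\oplus\Z$ defined by the following inequalities:
\begin{enumerate}
\item[(a)] $\ord_{\sigma'}\geq0$ for every triangle $\sigma'\supseteq\omega$;
\item[(b)] $\delta_\sigma\leq0$, if $\omega\subset\partial Q$;
\item[(c)] $\delta_{\sigma'}\circ T\leq0$, if $\omega$ is a vertex of $Q$ and $\sigma'$ is the other triangle containing it.
\end{enumerate}
Let $L_{\omega,\sigma}$ be the quotient of $A[\Gamma_{\omega,\sigma}]$ by the monomials with $\ord_\sigma>k$. It is a subring of $L_\sigma:=L_{\sigma,\sigma}\cong A[M][t]/(t^{k+1})$.

The Gross--Siebert chart at $\omega$ is the spectrum of an inverse limit $R^k_\omega$, taken over the cells containing $\omega$. An element of the limit is determined by its components on maximal cells. It is therefore a tuple $a_\fu\in L_{\omega,\sigma_\fu}$, indexed by the chambers which meet $\omega$ and have $\sigma_\fu\supseteq\omega$, subject to one condition for each pair of these chambers $\fu,\fu'$ adjacent along a ray $\d$. The condition is that the change of chamber map takes $a_\fu$ to $a_{\fu'}$, once we discard the monomials of order greater than $k$ for either triangle and invert the slab function, if there is one.

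The change of chamber map is $z^p\mapsto z^pF_\d^{\,n(p)}$. In the chart at a vertex $v$ it is written $z^p\mapsto z^{T(p)}(w_v^{-\nu_v}F_\d)^{n(p)}$, which is the same expression. The slab function is a non-zero-divisor, since it has constant term $1$ and the truncated rings embed in free $A[w_v^{\pm1}]$-modules. So the condition says exactly that $a_\fu$ and $a_{\fu'}$ satisfy \eqref{eq:crossing}, up to discarded monomials.

Finally, the charts are glued along the maps $R^k_\omega\to R^k_{\omega'}$, for $\omega\subseteq\omega'$, induced by the inclusions $L_{\omega,\sigma}\subseteq L_{\omega',\sigma}$.

\subsection{The comparison}

\begin{prop}\label{prop:GS}
There are isomorphisms $R_{(\omega)}/t^{k+1}R_{(\omega)}\cong R^k_\omega$, compatible with the gluing maps and with change of $k$. Hence the Gross--Siebert charts glue to $\Proj R/t^{k+1}R$.
\end{prop}
\begin{proof}
Write $b=b_\omega$. Let $\fu$ be one of the chambers above, let $\sigma=\sigma_\fu$, and let $x$ be a side pointing into $\fu$. By Lemma~\ref{lem:finite}, the truncation of $g_x$ at order $k$ is a finite sum for each $g\in R_d$. This gives a homomorphism $R\to L_\sigma$ which depends only on $\fu$. By \eqref{eq:leading} it takes $b$ to a unit. We define
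\[
\Phi(g/b^j)_\fu=g_x/b_x^{\,j}\in L_\sigma\qquad(g\in R_d,\ d=jd_\omega).
\]

\emph{The map $\Phi$ takes values in $R^k_\omega$.} The exponents of $z^{-j\tilde m_\omega}g_x$ satisfy (a) because $\ord_{\sigma'}(\tilde m_\omega)=0$ for $\sigma'\supseteq\omega$. They satisfy (b) because $\delta_\sigma(m_\omega)=d_\omega$ when $\omega\subset\partial Q$.

For (c), let $\omega=v$ and take $x,y$ to be the sides of the ray $\d$ through $v$. We need $\delta_y(Tp)\leq d$ for each exponent $p$ of $g_x$. Put $s=n(p)$. If $s\geq0$ then
\[
\delta_y(Tp)=\delta_x(p)-s(\ell_v-\nu_vh_v)\leq d .
\]
If $s<0$ then, by \eqref{eq:crossing}, $p$ is the sum of an exponent of $g_y$ and $|s|$ exponents of $F_\d$. Each of the latter has $\delta_y\leq\nu_vh_v$, so $\delta_y(Tp)=\delta_y(p)-|s|\nu_vh_v\leq d$.

Thus $z^{-j\tilde m_\omega}g_x$ and $z^{-\tilde m_\omega}b_x$ lie in $L_{\omega,\sigma}$. The second is $1$ plus a nilpotent, by \eqref{eq:leading}, so $g_x/b_x^{\,j}\in L_{\omega,\sigma}$.

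It remains to compare adjacent chambers. Crossing a ray inside $\sigma$ is an automorphism of $L_\sigma$, so it takes $g_x/b_x^{\,j}$ to $g_y/b_y^{\,j}$. Crossing an interior edge which contains $\omega$ fixes $z^{\tilde m_\omega}$. It therefore matches the two expansions of $z^{-j\tilde m_\omega}g$, and those of the unit $z^{-\tilde m_\omega}b$, and hence those of $g/b^j$.

\emph{The map $\Phi$ is bijective modulo $t^{k+1}$.} Let $\cF^i\subseteq R^k_\omega$ consist of the tuples in which every term of each $a_\fu$ has $\ord_{\sigma_\fu}\geq i$. Then $\cF^0=R^k_\omega$ and $\cF^{k+1}=0$. Let $a\in\cF^i$ with $i\leq k$. By \eqref{eq:outgoing}, the order $i$ part of $a_\fu$ depends only on $\sigma=\sigma_\fu$. Write it as $t^i\bar a_\sigma$ with $\bar a_\sigma\in A[M]$. We claim that $(\bar a_\sigma)\in V_\omega$.

Consider an interior edge $\sigma\cap\sigma'\supseteq\omega$, with adjacent chambers $\fu\subseteq\sigma$ and $\fu'\subseteq\sigma'$. For $s\geq0$ we have $a_\fu^{(-s)}=F_\d^{\,s}a_{\fu'}^{(-s)}$ up to discarded monomials. A monomial with $n=-s$ and $\ord_\sigma=i$ has $\ord_{\sigma'}=i-\kappa_vs$, by \eqref{eq:kinks}, so it is not discarded. If $s>0$ it cannot occur on the right, where $\ord_{\sigma'}\geq i$. Hence $\bar a_\sigma$ has no terms with $n<0$. The case $s=0$ shows that $\bar a_\sigma$ and $\bar a_{\sigma'}$ have the same terms with $n=0$.

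Now $K_{\omega,\sigma}$ is cut out by one inequality for each edge of $\sigma$ containing $\omega$. For an interior edge this is $n\geq0$, which we have just checked. For the outer edge it is (b). This proves the claim.

We obtain an injection $\cF^i/\cF^{i+1}\hookrightarrow V_\omega$. By \eqref{eq:leading} and \eqref{eq:charts} the composite
\[
V_\omega\cong t^iR_{(\omega)}/t^{i+1}R_{(\omega)}\xrightarrow{\ \Phi\ }\cF^i/\cF^{i+1}\hookrightarrow V_\omega
\]
is the identity. So $\Phi$ is bijective on each graded piece, and gives the required isomorphism.

\emph{Compatibility.} The component of $\Phi$ at $\fu$ is pull-back along the morphism $\Spec L_\sigma\to\Proj R/t^{k+1}R$ defined by $g\mapsto g_x$. This morphism does not depend on $\omega$, and it commutes with lowering $k$. An element of $R^k_{\omega'}$ is determined by one component in each triangle containing $\omega'$. So the gluing maps correspond to the restriction maps between the charts of $\Proj R/t^{k+1}R$.
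\end{proof}

\section{Local Models at the Corners}
\label{sec:corners}

Fix a vertex $v$ of $Q$ and use Notation~\ref{not:vertex}, dropping the subscript $v$ from $h,\ell,\kappa,\nu,w$ and $f$. After subtracting a linear function from $\varphi$ we may assume that $\varphi_\sigma=0$.

\subsection{The canonical cover}
\label{sec:cover}

Let $M'\supseteq M$ be the lattice on which $n$ and $\delta_\sigma$ are integral. Let $X,Z$ be the monomials of the basis of $M'$ dual to $(n,-\delta_\sigma)$. Then $Z=z^{-v}$ and $w=Z^{-h}$. The group $M'/M$ is cyclic of order $h$, generated by $v$. So $\mu_h=\Hom(M'/M,\C^\times)$ acts on $A[M']$ with invariant ring $A[M]$.

The monomial $X^sZ^j$ has $\delta_\sigma=-j$ and $\delta_{\sigma'}=-j-\ell s$. The monomials of $M'$ in the tangent cone of $Q$ at $v$ are therefore generated by $X$, $Z$ and $X^{-1}Z^\ell$, and the chart of $X_P$ at $v$ is
\[
\{XY=Z^\ell\}/\mu_h .
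\]
The exponent of $Z$ takes the value $1$ on both primitive generators $-\delta_\sigma,-\delta_{\sigma'}$ of the dual cone, so this hypersurface is the canonical cover. The quotient of a $\mu_h$-equivariant deformation of the canonical cover is a $\Q$-Gorenstein deformation; see \cite{KSB,Overarching} for this notion.

Put $G=Z^\ell f(Z^{-h})$. Since $\nu h\leq\ell$, this is a monic polynomial in $A[Z]$, and it has the same $\mu_h$-weight as $XY$. Thus $\mu_h$ acts on
\[
C=A[t][X,Y,Z]/(XY-t^\kappa G)
\]
and on its $t$-adic completion $\widehat C$. The quotient is the local model of \cite[\S8.2]{Prince}.

\subsection{The chart at a corner}

\begin{prop}\label{prop:corner}
The $t$-adic completion of $R_{(v)}$ is isomorphic to $\widehat C^{\mu_h}$ as an $A\ps{t}$-algebra.
\end{prop}
\begin{proof}
The ring $C$ is free over $A[t,Z]$ on the monomials $X^s$ with $s\geq0$ and $Y^s$ with $s>0$. Put $Y'=t^\kappa X^{-1}Z^\ell$. Since $G$ is a non-zero-divisor, the substitution $Y\mapsto fY'=t^\kappa X^{-1}G$ embeds $\widehat C$ equivariantly in $A[M']\ps{t}$.

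Let $x,y$ be the sides of the ray $\d$ through $v$, pointing into $\sigma,\sigma'$ respectively, and let $g\in R_d$. The functions $\delta_\sigma$ and $\ord_\sigma$ vanish on the exponent of $X$, while $\delta_{\sigma'}$ and $\ord_{\sigma'}$ vanish on that of $Y'$. So the definition of $R_d$ and Lemma~\ref{lem:finite} give
\[
Z^dg_x^{(s)}=a_sX^s,\qquad Z^dg_y^{(-s)}=a'_s\,(Y')^s\qquad(s\geq0),
\]
where $a_s,a'_s\in A[Z]\ps{t}$ tend to zero $t$-adically and $a_0=a'_0$. In the same way \eqref{eq:outgoing} gives $u_\d\in1+tA[Z]\ps{t}$. Now \eqref{eq:crossing} shows that
\[
Z^dg_x=\sum_{s\geq0}a_sX^s+\sum_{s>0}a'_s\,u_\d^{\,s}\,Y^s\ \in\ \widehat C .
\]

Consider the image of this element in $\widehat C/t\widehat C=A[X,Y,Z]/(XY)$. On the branch $Y=0$ it is $Z^dg_x|_\sigma$. On the branch $X=0$ it is $Z^dg_y|_{\sigma'}$, with $Y$ written for $Y'$. For $g=b_v$ both are $1$, by \eqref{eq:leading}, so $Z^h(b_v)_x$ is a unit of $\widehat C$. Hence $g/b_v^j\mapsto g_x/(b_v)_x^j$ defines a homomorphism $R_{(v)}\to\widehat C^{\mu_h}$.

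The monoids $K_{v,\sigma}\cap M'$ and $K_{v,\sigma'}\cap M'$ are freely generated by the exponents in $M'$ of $X,Z$ and of $Y',Z$. So, by \eqref{eq:leading}, our homomorphism reduces modulo $t$ to the isomorphism
\[
V_v\cong\big(A[X,Y,Z]/(XY)\big)^{\mu_h}.
\]
As $t$ is a non-zero-divisor on both rings, it is an isomorphism modulo every power of $t$.
\end{proof}

\section{Smoothing the Toric Surface}
\label{sec:smoothing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A=\C[\alpha]$, take a family of log structures as in Section~\ref{sec:slabs}, and set $\cX_Q=\Proj R$. By Proposition~\ref{prop:basis} each $R_d$ is free of finite rank over $R_0=A\ps{t}$, so $\cX_Q$ is flat. The same proposition gives $R/tR\cong S/tS$, which is (3). This ring is finitely generated over $A$. Nakayama's lemma, applied in each degree, shows that lifts of its homogeneous generators generate $R$. So $\cX_Q$ is projective.

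Let $R'$ be the ring obtained from $A=\C$ and the slab functions $f_v|_{\alpha=\alpha_0}$. By Lemma~\ref{lem:KS}, evaluating coefficients gives a homomorphism $R/(\alpha-\alpha_0)R\to R'$. It commutes with $\pi$, so it is an isomorphism by Proposition~\ref{prop:basis}. For $\alpha_0\neq0$, Proposition~\ref{prop:GS} applied to $R'$ gives (1). For $\alpha_0=0$ every $f_v$ is $1$, and hence so is every $F_\d$. Then $g_x$ is independent of $x$ and $R'$ is the Mumford ring, which is (2).

The boundary zero-strata correspond to the vertices of $Q$, and Proposition~\ref{prop:corner} gives the isomorphism in (4). Since $G|_{\alpha=0}=Z^\ell$, the family $\{XY=G\}/\mu_h$ is a $\Q$-Gorenstein deformation of the chart of $X_P$ at $v$, by Section~\ref{sec:cover}. The factor $t^\kappa$ degenerates all of its fibres simultaneously to $\{XY=0\}/\mu_h$.

For $\alpha\neq0$ the polynomial $G$ vanishes at $Z=0$ to order exactly $\ell-\nu h<h$. So only the residual singularity remains at the origin, and the fibre misses the origin if $h$ divides $\ell$. Away from the origin $\mu_h$ acts freely, and the hypersurface is singular only over multiple roots of $f$. For the choice \eqref{eq:standard} there are none.
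\end{proof}

\section{An Example}

Let $Q$ have vertices $v_1=(1,0)$, $v_2=(0,1)$ and $v_3=(-1,-1)$. Then $X_P$ is the toric cubic surface, and each vertex has $h=1$ and $\ell=3$. Write $w_i=w_{v_i}$ and choose $\varphi$ so that $w_1w_2w_3=t$. Place a polynomial $f(w_1)$ of degree at most $3$, with $f(0)=1$, on $[0,v_1]$, and take the other slab functions to be $1$.

The scattering diagram is the horizontal line with function $f$. An element of $\cA$ is therefore a pair of series, one for the upper and one for the lower half-plane. The basis of $R_1$ given by Proposition~\ref{prop:basis} is
\[
\vartheta_0=(1,1),\quad\vartheta_1=(w_1,w_1),\quad\vartheta_2=(w_2,fw_2),\quad\vartheta_3=(fw_3,w_3),
\]
and the family is the cubic $\vartheta_1\vartheta_2\vartheta_3=t\,\vartheta_0^3f(\vartheta_1/\vartheta_0)$. The term $w_1^iw_2$ of $\vartheta_2$ has pole order $i-2$ along the edge $[v_3,v_1]$. So $\vartheta_2$ lies in $R_1$ precisely because $\deg f$ does not exceed the singularity content.

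\section{Conclusion}

Once the scattering diagram is consistent, flatness comes from two properties of the input: $P$ is convex, and $h_v\deg f_v\leq\ell_v$ at each vertex. Both enter through Lemma~\ref{lem:key}. The positions and multiplicities of the roots of the slab functions play no part, which is why neither the failure of local rigidity nor the fibre $\alpha=0$ needs separate treatment. For the same reason one may take $A$ to be the polynomial ring on the $\sum_v\nu_v$ coefficients of the $f_v$. This gives a single flat projective family over $A\ps{t}$, from which every family in Theorem~\ref{thm:main} with the given $Q$ and $\varphi$ is obtained by base change.

\end{document}
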